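\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}

\begin{document}

\title[Compactness by absorption]{Compactness by absorption \\ in constrained energy minimization for NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the abstract compactness theorem of Adami, Noja and
Visciglia: a minimizing sequence for the NLS energy at fixed mass converges
strongly as soon as it has a non-zero weak limit. After a shift of the
quadratic form by the optimal energy per unit mass, the nonlinear energy of the
remainder is absorbed by its quadratic energy. A single estimate then yields
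conservation of the mass, minimality of the limit and strong convergence.
Subadditivity, the Brezis--Lieb lemma and interpolation are not used, and three
hypotheses of the original theorem are dropped. As an application we recover
compactness for the delta, delta prime and dipole defects.
\end{abstract}

\maketitle

\section{Introduction}

The focusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\partial_t v = Hv-|v|^{p-1}v, \qquad p>1, \qquad v(t,\cdot)\in L^2(\R),
\end{equation}
with $H$ selfadjoint, models condensates and optical pulses in a medium that may
contain defects. Its ground states are the functions of least energy among those
of prescribed $L^2$-norm. Since the work of Cazenave and Lions \cite{CL}, their
existence and orbital stability are usually deduced from the compactness of
minimizing sequences. The main theorem of Adami, Noja and Visciglia
\cite[Theorem 2.1]{ANV} states, for a general quadratic form in place of that of
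$H$, that such a sequence converges strongly whenever its weak limit is not zero.
The purpose of this note is to prove that theorem in a simpler way.

The proof in \cite{ANV} follows the scheme of Lions \cite{Lions}. The least
energy is shown to be a continuous and strictly subadditive function of the mass,
and the energy is split by the Brezis--Lieb lemma \cite{BL}. The same scheme is
used on metric graphs in \cite{AST}, where both properties come from concavity,
and for point interactions in $\R^3$ in \cite{dPR}. The shortest earlier argument
we know is that of Adami, Dovetta, Serra and Tilli
\cite[Lemma 3.2 and Proposition 3.3]{ADST}, which is written for a grid but
carries over to the abstract setting. It works at one mass only: the energy is
split by the Brezis--Lieb lemma, each piece is multiplied by a constant so as to
meet the constraint, and a partial loss of mass leads to a contradiction. In
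\cite{ANV,AST,ADST} a second argument has to follow. Convergence in $L^2$ is
upgraded to $L^{p+1}$ by interpolation, and only then does one pass to the limit
in the quadratic part of the energy.

Here both the splitting of the nonlinear term and the second argument are
removed. We read the definition of the infimum as a bound of the nonlinear term
by a shifted quadratic form, with a constant that is less than one below the
prescribed mass. The remainder of the sequence stays a fixed amount below that
mass. We can therefore afford to lose a fixed factor in its nonlinear term, so
that one application of dominated convergence is enough, and what is left of the
gain forces the quadratic form of the remainder to vanish. The
Gagliardo--Nirenberg inequality, the negativity of the infimum and the a priori
bound assumed in \cite{ANV} are never needed.

The ingredients have precedents. Multiplication by a constant is the scaling
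used in \cite{ANV,ADST}. Inequalities of the form \eqref{key} below, with the
shift taken at the bottom of the spectrum, serve in \cite{ADST,FJMM} to compute
threshold masses. Applying a sharp inequality both to the weak limit and to the
remainder is Lieb's method \cite[Lemma 2.7]{Lieb}; see also \cite[Lemma 1.2]{BN},
\cite{FVV} and the survey \cite{Sabin}, all of which rely on the Brezis--Lieb
lemma. The pointwise bound behind \eqref{crude} is a one-sided version, with a
fixed constant, of the bound from which the proof of that lemma starts. Our
contribution is to combine these ideas so that the whole theorem follows from one
absorption estimate.

The paper is organized as follows. Section \ref{sec:results} contains the
framework, the theorem and its application to three point defects. The theorem is
proved in Section \ref{sec:proof} and the application in Section \ref{sec:cor}.

\section{The Abstract Theorem and an Application to Point Defects}
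\label{sec:results}

Fix $p>1$ and $\rho>0$, and write $\|\cdot\|_r$ for the norm of $L^r(\R)$. Let
$Q$ be a real-valued quadratic form on a Hilbert space
$\HH\subset L^2(\R)\cap L^{p+1}(\R)$, and set
\begin{equation}\label{problem}
I(\rho):=\inf_{\substack{u\in\HH\\ \|u\|_2=\rho}}\E(u),
\qquad
\E(u):=\frac12Q(u,u)-\frac1{p+1}\|u\|_{p+1}^{p+1}.
\end{equation}
As in \cite{ANV}, we consider the following conditions on sequences
$u_n\rightharpoonup\bar u$ in $\HH$:
\begin{gather}
u_n\to\bar u \ \text{ a.e. along a subsequence};\label{ae}\\
Q(u_n-\bar u,u_n-\bar u)=Q(u_n,u_n)-Q(\bar u,\bar u)+o(1);\label{split}\\
Q(u_n,u_n)\to Q(\bar u,\bar u)\ \Longrightarrow\ u_n\to\bar u\ \text{ in }\HH.
\label{strong}
\end{gather}
Each of them, when assumed, is meant to hold for every weakly convergent
sequence. By \eqref{ae} and the closed graph theorem, the inclusions of $\HH$ in
$L^2(\R)$ and in $L^{p+1}(\R)$ are continuous.

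\begin{example}\label{ex}
Condition \eqref{ae} holds in every closed subspace of
$X:=H^1(\R^-)\oplus H^1(\R^+)$, by Rellich's theorem. Condition \eqref{split}
holds for every continuous form, as one sees by expanding its left-hand side.
\end{example}

\begin{thm}\label{main}
Assume \eqref{ae}, \eqref{split} and $I(\rho)>-\infty$. Let $u_n\in\HH$ satisfy
$$
\|u_n\|_2=\rho,\qquad \E(u_n)\to I(\rho),\qquad
u_n\rightharpoonup\bar u\neq0\ \text{ in }\HH .
$$
Then $\bar u$ is a minimizer for \eqref{problem}, and
\begin{equation}\label{concl}
\|u_n-\bar u\|_2\to0,\qquad Q(u_n-\bar u,u_n-\bar u)\to0 .
\end{equation}
If \eqref{strong} holds as well, then $u_n\to\bar u$ in $\HH$.
\end{thm}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2.1]{ANV}. There one assumes
\eqref{ae}--\eqref{strong} and $Q\geq0$. The weakly convergent sequence $u_n$ is
bounded in $\HH$, hence in $L^{p+1}(\R)$, so $Q\geq 0$ gives
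$I(\rho)=\lim\E(u_n)>-\infty$. The three remaining hypotheses of \cite{ANV},
which we do not use, are:
\begin{itemize}
\item $\|u\|_{p+1}\leq C\|u\|_2^\sigma\|u\|_\HH^{1-\sigma}$ on $\HH$, for some
$\sigma\in(0,1)$;
\item $I(\mu)<0$ for all $\mu\in(0,\rho]$;
\item $\{u\in\HH:\ \E(u)<0,\ \|u\|_2\in K\}$ is bounded in $\HH$ for every
compact set $K\subset(0,\rho]$.
\end{itemize}
\end{remark}

Since no sign is required of $Q$, the theorem applies directly to the three
models of \cite{ANV}, with no information on their spectra. For $u\in X$ we
denote by $u'$ the derivative on $\R\setminus\{0\}$.

\medskip\noindent
1. The attractive $\delta$ interaction, with $\alpha>0$:
$$\HH=H^1(\R),\qquad Q(u,u)=\|u'\|_2^2-\alpha|u(0)|^2 .$$

\noindent
2. The attractive $\delta'$ interaction, with $\beta>0$:
$$\HH=X,\qquad Q(u,u)=\|u'\|_2^2-\beta^{-1}|u(0+)-u(0-)|^2 .$$

\noindent
3. The dipole interaction, with $\tau\in\R\setminus\{\pm1\}$:
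$$\HH=\{u\in X:\ u(0+)=\tau u(0-)\},\qquad Q(u,u)=\|u'\|_2^2 .$$

\begin{cor}\label{cor}
Let $1<p<5$ and $\rho>0$. In each of the three cases, every minimizing sequence
for \eqref{problem} has a subsequence that converges in $X$ to a minimizer.
\end{cor}

This is the compactness statement of \cite[Corollaries 2.1--2.3]{ANV}, which is
the part of those corollaries proved by means of the abstract theorem. We do not
revisit the explicit computation of the minimizers.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Every subsequence of $u_n$ satisfies the same hypotheses, so it suffices to prove
\eqref{concl} along a subsequence. By \eqref{ae} we may thus assume that
$r_n:=u_n-\bar u\to0$ a.e. Put
$$
A(v):=Q(v,v)-\frac{2I(\rho)}{\rho^2}\|v\|_2^2,
\qquad
N(v):=\frac2{p+1}\|v\|_{p+1}^{p+1}.
$$

\medskip\noindent
{\em First step: a gain on the remainder.}
On the constraint, $A-N=2(\E-I(\rho))\geq0$. Applying this to
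$\rho v/\|v\|_2$ for $v\neq0$, we get
\begin{equation}\label{key}
N(v)\leq\Big(\frac{\|v\|_2}{\rho}\Big)^{p-1}A(v)\qquad\text{for all }v\in\HH .
\end{equation}
In particular $A\geq0$. By weak convergence in $L^2(\R)$ and by \eqref{split},
\begin{equation}\label{pyth}
\rho^2=\|\bar u\|_2^2+\|r_n\|_2^2+o(1),\qquad A(u_n)=A(\bar u)+A(r_n)+o(1).
\end{equation}
Since $\bar u\neq0$, we have $\lim\|r_n\|_2<\rho$. So \eqref{key} provides
$\kappa\in(0,1)$ such that
\begin{equation}\label{gain}
N(r_n)\leq\kappa^2A(r_n)\qquad\text{for large }n .
\end{equation}

\medskip\noindent
{\em Second step: a rough bound on the nonlinear term.}
The positive parts
$f_n:=(|u_n|^{p+1}-\kappa^{-1}|r_n|^{p+1})_+$ tend to $|\bar u|^{p+1}$ a.e.
Where $f_n>0$ we have
$|u_n|\leq|\bar u|+|r_n|\leq|\bar u|+\kappa^{1/(p+1)}|u_n|$. Hence
$f_n\leq(1-\kappa^{1/(p+1)})^{-p-1}|\bar u|^{p+1}$ everywhere, and dominated
convergence gives
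\begin{equation}\label{crude}
N(u_n)-\kappa^{-1}N(r_n)\leq\frac2{p+1}\int_\R f_n\,dx=N(\bar u)+o(1).
\end{equation}

\medskip\noindent
{\em Third step: absorption.}
As $u_n$ is minimizing, $A(u_n)=N(u_n)+o(1)$. By \eqref{pyth}, \eqref{crude} and
\eqref{gain},
$$
A(\bar u)+A(r_n)=N(u_n)+o(1)\leq N(\bar u)+\kappa A(r_n)+o(1),
$$
that is,
$$
\big(A(\bar u)-N(\bar u)\big)+(1-\kappa)A(r_n)\leq o(1).
$$
Both terms on the left are non-negative, by \eqref{key} and
$\|\bar u\|_2\leq\rho$. Therefore $A(r_n)\to0$ and $A(\bar u)=N(\bar u)>0$. By
\eqref{key} the last equality forces $\|\bar u\|_2=\rho$, and it then reads
$\E(\bar u)=I(\rho)$. Now \eqref{pyth} gives $\|r_n\|_2\to0$, so
$Q(r_n,r_n)=A(r_n)+o(1)\to0$, which proves \eqref{concl}. Finally,
$Q(u_n,u_n)\to Q(\bar u,\bar u)$ by \eqref{split}, so under \eqref{strong} we
obtain $u_n\to\bar u$ in $\HH$. \qed

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

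Conditions \eqref{ae} and \eqref{split} hold by Example \ref{ex}. Every $u\in X$
satisfies $\|u\|_\infty^2\leq2\|u\|_2\|u'\|_2$, so on the constraint
$$
\E(u)\geq\frac12\|u'\|_2^2-C\|u'\|_2-C\|u'\|_2^{\frac{p-1}2}.
$$
As $p<5$, the infimum $I(\rho)$ is finite and a minimizing sequence $u_n$ is
bounded in $X$. Along a subsequence, $u_n\rightharpoonup\bar u$ in $\HH$, and
hence $u_n(0\pm)\to\bar u(0\pm)$.

To see that $\bar u\neq0$ we compare with the problem without defect, as in
\cite[Sections 5 and 6]{ANV}. For $u\in X$ let
$\E_0(u):=\frac12\|u'\|_2^2-\frac1{p+1}\|u\|_{p+1}^{p+1}$. It is classical
\cite{C,CL} that, for $1<p<5$, the infimum of $\E_0$ on
$\{u\in H^1(\R):\|u\|_2=\rho\}$ is attained at an even positive function
$\varphi$. We claim that
\begin{equation}\label{below}
I(\rho)<\E_0(\varphi).
\end{equation}
In case 1, $\E(\varphi)=\E_0(\varphi)-\frac\alpha2\varphi(0)^2$. In case 2,
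$\E({\rm sign}(\cdot)\varphi)=\E_0(\varphi)-\frac2\beta\varphi(0)^2$. In case 3,
let $v=a\varphi$ on $\R^-$ and $v=\tau a\varphi$ on $\R^+$, where
$a=\sqrt{2/(1+\tau^2)}$. Then $v\in\HH$, $\|v\|_2=\rho$ and
$\|v'\|_2=\|\varphi'\|_2$. The numbers $a^2$ and $\tau^2a^2$ are distinct and
have mean $1$, so by strict convexity
$$
\|v\|_{p+1}^{p+1}=\frac{a^{p+1}+|\tau a|^{p+1}}2\,\|\varphi\|_{p+1}^{p+1}
>\|\varphi\|_{p+1}^{p+1}.
$$
This proves \eqref{below} in all cases.

Suppose that $\bar u=0$, so that $u_n(0\pm)\to0$. Define
$w_n(x):=u_n(x)-u_n(0\pm)e^{-|x|}$ for $x\in\R^\pm$. Then $w_n\in H^1(\R)$ and
$\rho w_n/\|w_n\|_2-u_n\to0$ in $X$. Since $\E_0$ is uniformly continuous on
bounded subsets of $X$,
$$
I(\rho)=\lim_{n\to\infty}\E_0(u_n)
=\lim_{n\to\infty}\E_0\big(\rho w_n/\|w_n\|_2\big)\geq\E_0(\varphi),
$$
which contradicts \eqref{below}.

Thus $\bar u\neq0$. By Theorem \ref{main}, $\bar u$ is a minimizer and
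\eqref{concl} holds. The boundary terms in $Q(u_n-\bar u,u_n-\bar u)$ tend to
zero, so \eqref{concl} says that $u_n\to\bar u$ in $X$. \qed

\end{document}
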